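# Local rounding that schedules itself: a short proof of deterministic MIS in $O(\log^2\Delta\cdot\log n)$ rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faour, Ghaffari, Grunau, Kuhn and Rozhoň showed that a maximal independent set can be computed deterministically in $O(\log^2\Delta\cdot\log n)$ rounds of the LOCAL model and $O(\log^2\Delta\cdot\log\log\Delta\cdot\log n)$ rounds of the CONGEST model. Their algorithm computes a weighted defective coloring before every rounding step, to decide when each node acts. We give a short, self-contained proof with no defective coloring algorithm. When a node rounds its value, it also chooses when it will act next, by the same conditional expectation rule. One argument covers both models and removes the $\log\log\Delta$ factor.

## 1. Introduction

The network is a graph $G$ with at most $n$ nodes and maximum degree at most $\Delta$, where $2\le\Delta\le n$. Nodes know these bounds and have distinct identifiers of a common length $O(\log n)$. In each synchronous round, a node may send one message to each neighbor. Messages are unbounded in the LOCAL model and have $O(\log n)$ bits in the CONGEST model.

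**Theorem.** *A maximal independent set (MIS) of $G$ can be computed deterministically in $O(\log^2\Delta\cdot\log n)$ rounds, using messages of $O(\log\Delta)$ bits.*

### Previous results

Luby [14] and Alon, Babai and Itai [1] gave randomized $O(\log n)$-round algorithms. The first deterministic polylogarithmic bound is due to Rozhoň and Ghaffari [16]. It uses network decomposition and was improved to $O(\log^5 n)$ in [8].

Faour et al. [5, Theorem 1.1] obtained the two bounds quoted in the abstract, building on the rounding methods of Fischer [6] and Ghaffari and Kuhn [9]. Our theorem implies both bounds and improves the CONGEST one.

For large $\Delta$, Ghaffari and Grunau [7] obtained the better LOCAL bounds $\tilde O(\log^2 n)$ and $\tilde O(\log^{5/3}n)$. These algorithms add clustering techniques to local rounding. To my knowledge, the proof in [5] is the simplest previous proof of its theorem.

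### What is new

The proof in [5] rounds the marking probabilities of Luby's algorithm in $O(\log\Delta)$ phases. Interacting nodes that round at the same time cause errors. Each phase therefore starts by computing a schedule: an $O(\log\Delta)$-coloring in which only an $O(1/\log\Delta)$ fraction of the current interaction weight is monochromatic.

Computing this schedule takes two algorithms, an iterated weighted defective coloring [11, 12] and then a further color reduction [3, 9]. For CONGEST, both are adapted to a virtual distance-2 graph with approximate weights, and small degrees are passed to a different MIS algorithm.

We use none of these subroutines. Each node has a fixed list of time slots, and the lists of interacting nodes overlap in at most a quarter of their entries. We let a pair of nodes cost three times as much when they share a slot. Suppose that each node rounds randomly and also picks a random slot from its list for the next phase.

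- Two nodes in different slots can be treated as independent. They rarely pick the same next slot, so their cost barely grows.
- Two nodes in the same slot cannot coordinate, so we assume the worst of one of them. This loses a factor 2. However, the other node leaves the overlap of their lists with probability at least $3/4$, which pays for the loss:

$$2\left(\tfrac34\cdot1+\tfrac14\cdot3\right)=3.$$

Thus the schedule maintains itself, and all nodes may even start in the same slot. The algorithm needs only exact sums of short numbers, so CONGEST requires no separate treatment.

A smaller simplification is a reweighting of Luby's analysis. It removes the good and bad nodes, the charging argument, and the selection of neighbor subsets.

Our subject is the MIS theorem. The multi-label rounding lemma of [5] and its other applications are neither used nor reproved.

### Borrowed ideas

Rounding by repeated doubling comes from [6, 9]. From [5] we take the utility-minus-cost objective, a cost multiplier that decreases between phases, and the evaluation of distance-2 terms at a common neighbor. Charging a conflict against another node's entire list goes back to [12, 13]. Fixing random choices bit by bit with conditional expectations appears in [2, 15].

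Lemma 1 is a standard one-time preprocessing step. It combines Linial's coloring [13], the binary search of Barenboim and Goldenberg [4], and Gilbert's greedy code [10]. We prove it too, so that no distributed algorithm is used as a black box.

### Notation

Two distinct nodes are *close* if their distance is at most 2. We write $[A]$ for the indicator of $A$. Set

$$k=\lceil\log_2\Delta\rceil+4,\qquad \ell=2^r=\text{the least power of two that is at least }8k.$$

Both $k$ and $\ell$ are $O(\log\Delta)$. All messages below have $O(\log\Delta)$ bits.

## 2. Preprocessing

**Lemma 1.** *In $O(\log\Delta\cdot\log n)$ rounds, each node $v$ can compute a word $c_v:\{0,\dots,\ell-1\}\to\{0,\dots,255\}$ such that the words of close nodes agree in at most $\ell/4$ positions.*

*Proof.* Let $p$ be the least prime above $2\Delta^2$, so $p<4\Delta^2$. We first give close nodes distinct colors in $\mathbb F_p^2$.

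All nodes start with color $(0,0)$ and read their identifiers one bit at a time. We maintain the invariant that close nodes have different colors if their identifiers differ in a bit already read.

A node $v$ with color $(\alpha_0,\alpha_1)$ and next bit $\alpha_2$ sends the polynomial $f_v(X)=\alpha_0+\alpha_1X+\alpha_2X^2$ to its neighbors. It then finds $a\in\mathbb F_p$ such that $f_v(a)\ne f_u(a)$ for every close $u$ with $f_u\ne f_v$, and takes the color $(a,f_v(a))$. Close nodes with different polynomials get different colors, so the invariant is preserved.

To find $a$, call $(h,u,a)$ an *obstruction* if $h$ is a neighbor of $v$, the node $u\ne v$ is equal or adjacent to $h$, and $f_u\ne f_v$ but $f_u(a)=f_v(a)$. There are at most $2\Delta^2<p$ obstructions, and each neighbor $h$ knows those with first entry $h$. Starting from $\{0,\dots,p-1\}$, node $v$ maintains an interval with fewer obstructions than points. It bisects the interval, asks its neighbors for their counts in each half, and keeps a half with the same property. After $O(\log p)$ rounds it has a single point with no obstruction. Over all identifier bits, this takes $O(\log\Delta\cdot\log n)$ rounds.

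Finally, every node computes the same code greedily. It repeatedly picks the lexicographically first remaining word and discards all words that agree with it in at least $\ell/4$ positions. Each pick discards at most $2^\ell\,256^{3\ell/4}=256^\ell/2^\ell$ words, so at least $2^\ell\ge p^2$ words are picked. A node with the $j$-th color takes the $j$-th word. ∎

## 3. Rounding

Consider functions

$$L(x)=\sum_v b_vx_v,\qquad Q(x)=\sum_{e=(u,v)}w_e\,x_ux_v,$$

where node $v$ knows $b_v$. The second sum is over a collection of *terms*. Each term $e$ has an ordered pair $(u,v)$ of distinct nodes and a weight $w_e\ge0$. It is known to a designated *host*, a node that is equal or adjacent to each of $u$ and $v$. In particular, $u$ and $v$ are close. Several terms may have the same pair.

To bound message sizes, we assume that the weights are multiples of $2^{-k}$ and that the total weight at each host is at most $2^{O(k)}$.

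**Lemma 2.** *Suppose each node $v$ holds a word $c_v$ as in Lemma 1 and a value $x_v\in\{1,\frac12,\dots,2^{-k}\}$. In $O(\log^2\Delta)$ rounds, the nodes can compute values $y_v\in\{0,1\}$ with*

$$L(y)-Q(y)\ \ge\ L(x)-4Q(x).$$

*Proof.* Besides its current value $x_v$, each node holds a *slot* $t_v\in\{0,\dots,256\ell-1\}$, initially $0$. Define

$$P(x,t)=\sum_{e=(u,v)}w_e\,x_ux_v\,\bigl(1+2[t_u=t_v]\bigr),$$

so that $Q(x)\le P(x,t)\le3Q(x)$. Put $\gamma=1+2/\ell$ and note that $\gamma^k\le e^{1/4}<4/3$.

We describe below an $O(\ell)$-round *phase* with a commonly known parameter $\lambda\ge0$. It replaces $(x,t)$ by a state $(x',t')$ in which values equal to $1$ are unchanged, every other value is doubled or set to $0$, and

$$L(x')-\lambda P(x',t')\ \ge\ L(x)-\lambda\gamma P(x,t).\tag{1}$$

This suffices. Run $k$ phases, with $\lambda=\gamma^{k-1},\dots,\gamma,1$. The final state $(y,t^*)$ has all values in $\{0,1\}$. Chaining (1) back to the initial state gives

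$$L(y)-Q(y)\ \ge\ L(y)-P(y,t^*)\ \ge\ L(x)-\gamma^k\cdot 3Q(x)\ \ge\ L(x)-4Q(x).$$

**A random phase.** Give each node $v$ independent uniform bits $\beta_{v,0},\dots,\beta_{v,r}$. Let $i_v\in\{0,\dots,\ell-1\}$ be the number with binary digits $\beta_{v,1},\dots,\beta_{v,r}$, and set

$$x'_v=\begin{cases}1&\text{if }x_v=1,\\ 2\beta_{v,0}\,x_v&\text{otherwise,}\end{cases}\qquad\qquad t'_v=256\,i_v+c_v(i_v).$$

Then $\mathbb E\,x'_v=x_v$ and $x'_v\le2x_v$. For each term $e=(u,v)$, define

$$Z_e=\begin{cases}x'_u\,x'_v\,\bigl(1+2[i_u=i_v]\bigr)&\text{if }t_u\ne t_v,\\[3pt] 2\,x'_u\,x_v\,\bigl(1+2[c_u(i_u)=c_v(i_u)]\bigr)&\text{if }t_u=t_v.\end{cases}$$

In the second case, $Z_e$ depends only on the bits of $u$.

If $t'_u=t'_v$, then both $i_u=i_v$ and $c_u(i_u)=c_v(i_u)$. Hence, in either case and for every outcome of the bits,

$$Z_e\ \ge\ x'_ux'_v\bigl(1+2[t'_u=t'_v]\bigr).\tag{2}$$

If $t_u\ne t_v$, then $\mathbb E Z_e=(1+2/\ell)\,x_ux_v$. If $t_u=t_v$, the property of the words gives $\mathbb E Z_e\le2x_ux_v(1+2\cdot\frac14)=3x_ux_v$. So in either case

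$$\mathbb E Z_e\ \le\ \gamma\,x_ux_v\bigl(1+2[t_u=t_v]\bigr).\tag{3}$$

Let

$$F=L(x')-\lambda\sum_e w_eZ_e.$$

By (2), the left side of (1) is at least $F$. By (3), the right side of (1) is at most $\mathbb EF$. It remains to choose the bits so that $F\ge\mathbb EF$.

**Choosing the bits.** The phase consists of steps $s=0,\dots,256\ell+r-1$, and follows one rule.

> Node $v$ fixes $\beta_{v,j}$ in step $t_v+j$. It chooses $1$ if
> $$g_{v,j}=\mathbb E[F\mid\text{past},\ \beta_{v,j}=1]-\mathbb E[F\mid\text{past},\ \beta_{v,j}=0]$$
> is positive, and $0$ otherwise. Here "past" means the values of all bits fixed in earlier steps.

Fix a step $s$ and its past. Average over the bits of all later steps, so that $F$ and each $Z_e$ become functions $\bar F$ and $\bar Z_e$ of the bits of step $s$. We claim that *each $\bar Z_e$ depends on at most one of these bits.*

A node fixes at most one bit per step. So the claim is clear if at most one of $u,v$ fixes a bit in step $s$. It is also clear if $t_u=t_v$, because then $Z_e$ depends only on the bits of $u$.

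In the remaining case, $Z_e$ is symmetric in $u$ and $v$, so assume $t_u<t_v$. Node $u$ is fixing bit number $j=s-t_u>s-t_v\ge0$. Thus $\beta_{u,j}$ is a digit of $i_u$, and the corresponding digit $\beta_{v,j}$ of $i_v$ belongs to a later step. Flipping both digits leaves $[i_u=i_v]$, and hence $Z_e$, unchanged. Since we average over $\beta_{v,j}$, the function $\bar Z_e$ does not depend on $\beta_{u,j}$. This proves the claim.

Each summand of $L(x')$ also depends on at most one bit. Therefore $\bar F$ is an affine function of the bits of step $s$, and the coefficient of $\beta_{v,j}$ is $g_{v,j}$. The simultaneous choices maximize $\bar F$, so they achieve at least its mean $\mathbb E[F\mid\text{past}]$. The conditional expectation of $F$ therefore never decreases, and at the end $F\ge\mathbb EF$.

**Communication.** At the start of a phase, each node sends $(x_v,t_v,c_v)$ to its neighbors. It also announces each bit as soon as it is fixed. Every host can then evaluate the required conditional expectations for its terms.

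When $v$ is about to fix $\beta_{v,j}$, each neighbor sends it the sum of

$$w_e\bigl(\mathbb E[Z_e\mid\text{past},\ \beta_{v,j}=1]-\mathbb E[Z_e\mid\text{past},\ \beta_{v,j}=0]\bigr)$$

over the terms that it hosts and that involve $v$. Node $v$ computes $g_{v,j}$ from these sums, the terms it hosts itself, $b_v$, $x_v$ and $\lambda$.

Each $Z_e$ is a multiple of $2^{-2k}$ in $[0,6]$ and depends on at most $2r+2$ bits. Each transmitted sum is therefore a multiple of $2^{-3k-2r-2}$ with absolute value at most $2^{O(k)}$. It can be sent exactly in $O(k)$ bits.

A step takes two rounds, so a phase takes $O(\ell)$ rounds. The $k$ phases take $O(\log^2\Delta)$ rounds. ∎

## 4. Proof of the theorem

Apply Lemma 1 once. We then repeatedly find an independent set $I$ in the remaining graph $H$, add it to the output, and delete $I$ and its neighborhood $N(I)$. Initially $H=G$. The words remain valid because nodes that are close in $H$ are close in $G$.

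Let $H$ have $m$ edges. We show that one iteration can delete at least $m/128$ edges in $O(\log^2\Delta)$ rounds. Degrees and neighborhoods now refer to $H$.

**The objective.** Let $D_v$ be the least power of two that is at least $\max(1,\deg v)$. Orient each edge as $u\to v$ if $(D_u,c_u)<(D_v,c_v)$ lexicographically. There are no ties, since neighbors have different words. For any $0/1$ vector $y$, the set

$$I=\{u:\ y_u=1,\text{ and }y_z=0\text{ whenever }u\to z\}$$

is independent and can be computed from $y$ in one round. Define

$$L(y)=\sum_{u\to v}D_uy_u,\qquad Q(y)=\sum_{u\to v}D_uy_u\Biggl(\ \sum_{z:\,u\to z}y_z\ +\sum_{z\ne u:\ z\to v}\frac{D_z}{D_v}\,y_z\Biggr),$$

where the outer sums run over all edges of $H$.

These functions have the form required in Section 3. Terms from the first inner sum are hosted by $u$, and terms from the second by $v$. Each node hosts at most $2\Delta^2$ terms. The weights are powers of two between $1/(2\Delta)$ and $2\Delta$. After neighbors exchange $(D_v,c_v)$, every node knows its coefficient in $L$ and the terms it hosts.

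**The objective bounds the progress.** We claim that for every $0/1$ vector $y$,

$$L(y)-Q(y)\ \le\ \sum_{v\in N(I)}D_v\ \le\ 4\cdot\#\{\text{deleted edges}\}.\tag{4}$$

The edges directed into a node $v$ contribute

$$S_v=\sum_{u:\,u\to v}D_uy_u\Biggl(1-\sum_{z:\,u\to z}y_z-\sum_{z\ne u:\ z\to v}\frac{D_z}{D_v}\,y_z\Biggr)$$

to $L(y)-Q(y)$. There are two cases.

- Suppose $v\notin N(I)$. Every in-neighbor $u$ with $y_u=1$ lies outside $I$, so it has an out-neighbor $z$ with $y_z=1$. Hence $S_v\le0$.
- Suppose $v\in N(I)$, and put $Y=\sum_{u:\,u\to v}D_uy_u/D_v$. Since $D_u\le D_v$ for every in-neighbor $u$, the last inner sum in $S_v$ is at least $Y-1$. Hence $S_v\le D_v\,Y(2-Y)\le D_v$.

This proves the first inequality in (4). The second holds because each $v\in N(I)$ has $D_v\le2\deg v$ and loses all its edges, and each edge has two endpoints.

**A good fractional point.** Take $x_v=1/(16D_v)$, a power of two in $[2^{-k},1]$. Every edge contributes exactly $1/16$ to $L(x)$, so $L(x)=m/16$. The two inner sums in $Q(x)$ satisfy

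$$\sum_{z:\,u\to z}x_z\le\frac{\deg u}{16D_u}\le\frac1{16},\qquad \sum_{z\ne u:\ z\to v}\frac{D_z}{D_v}\,x_z\le\frac{\deg v}{16D_v}\le\frac1{16}.$$

Thus $Q(x)\le L(x)/8$. In $O(\log^2\Delta)$ rounds, Lemma 2 produces a $0/1$ vector $y$ with

$$L(y)-Q(y)\ \ge\ L(x)-4Q(x)\ \ge\ \frac{L(x)}2=\frac m{32}.$$

By (4), at least $m/128$ edges are deleted.

**Conclusion.** Since $G$ has fewer than $n^2$ edges, none remain after $\lceil256\ln n\rceil$ iterations. All remaining nodes then join the output.

The output is independent, because each set added is independent and its neighbors are deleted immediately. It is maximal, because every node outside it was deleted as a neighbor of an output node. The total number of rounds is

$$O(\log\Delta\cdot\log n)+O(\log n)\cdot O(\log^2\Delta)=O(\log^2\Delta\cdot\log n),$$

and every message has $O(\log\Delta)$ bits. ∎
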